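# Dynamic Freezing of a Randomly Driven Ising Ferromagnet beyond Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dynamic freezing transition, found by Hausmann and Ruján in the mean-field theory of the randomly driven Ising ferromagnet, occurs in the full Glauber dynamics on every Bethe lattice. For any bounded symmetric field distribution and any switching time, we obtain the critical amplitude exactly and show that the transition is of first order. At a distance $\epsilon$ above it, the logarithm of the relaxation time is of order $\epsilon^{-1/2}$ for a binary field and $\epsilon^{-1/2}\ln(1/\epsilon)$ for a uniformly distributed one. Our bounds on the prefactor coincide as the coordination number grows. On $\mathbb Z^d$, $d\ge2$, for a binary field weaker than twice the coupling, we prove that the reversal time is doubly exponential in the inverse temperature.

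&nbsp;

A magnet used as a memory must withstand two kinds of noise. Thermal noise acts independently on different spins and averages out in a large sample. A fluctuating external field acts on all spins together, so one unlucky stretch of its history can erase a sample of any size. In this Letter we determine how long a ferromagnet with nearest-neighbor interactions remembers its state when both are present.

The randomly driven Ising model was introduced by Hausmann and Ruján [1,2]. For a binary field $\pm H_0$ they reduced the mean-field dynamics to a random map of the magnetization. They found a first order transition at a critical amplitude $H_c$, and estimated the relaxation time as $2^{c(H_0-H_c)^{-1/2}}$ with $c$ undetermined. They attributed the jump to the discreteness of the field and raised the question of continuous distributions [2]. Apart from partial results for the chain [3], the work beyond mean field that we know of rests on simulations and field-theoretical arguments [3–6]. Glauber dynamics on trees has been studied rigorously in a *constant* field by Martinelli, Sinclair and Weitz [7] and by Caputo and Martinelli [8]. The obstacle in the driven problem is that the equations for the correlation functions do not close. We avoid closing them by enclosing the whole spin distribution between explicit ones.

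Let each spin $s_v=\pm1$ flip at rate $\frac12[1-s_v\tanh(KS_v+H)]$. Here $S_v$ is the sum of its neighbors, and $K>0$ and $H$ are the coupling and the field in units of $k_BT$. Write $\nabla_vf=\frac12(f|_{s_v=1}-f|_{s_v=-1})$. The distribution $\nu_t$ of the infinite system obeys the Master Equation

$$\frac{d}{dt}\nu_t(f)=\nu_t(L_{H(t)}f),\qquad L_Hf=\sum_v\big(\tanh(KS_v+H)-s_v\big)\nabla_vf, \tag{1}$$

for local $f$, that is, functions of finitely many spins. We put $P_t^H=e^{tL_H}$, and write $\nu\preceq\nu'$ if $\nu(f)\le\nu'(f)$ for all increasing local $f$. The dynamics is monotone: raising the initial distribution or the field raises $\nu_t$ in this order [9].

The field is redrawn independently at the times $n\tau_B$ from a symmetric distribution $\rho$. Let $H_0\in(0,\infty)$ be the top of its support and put $p(u)=\rho([H_0-u,H_0])$. As in [1], a *stationary state* is a probability law on spin distributions that is invariant under the random map $\nu\mapsto\nu P^H_{\tau_B}$, and $[\,\cdot\,]$ denotes the average over the field.

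Start with all spins up, and let $m_n=\nu_{n\tau_B}(s_o)$ be the magnetization at a site $o$. By monotonicity and symmetry, $M_n=[m_n]$ decreases to a limit $M_\infty\ge0$, the order parameter. The relaxation time and the mean reversal time are

$$\tau=\tau_B\sum_{n\ge0}M_n,\qquad \tau_{\rm rev}=\tau_B\big[\min\{n:m_n\le0\}\big]. \tag{2}$$

Consider first the Bethe lattice of coordination number $k+1\ge3$. With $\theta=\tanh K$, define the usual functions of its equilibrium theory [10],

$$g(x)=\operatorname{artanh}(\theta\tanh x),\qquad h(x)=x-kg(x),$$

$$\kappa(x)=g'(x)=\tfrac12\big(\tanh(x+K)-\tanh(x-K)\big). \tag{3}$$

The function $\kappa$ is even, decreases with $|x|$, and satisfies $0<\kappa\le\theta$. If $k\theta>1$, let $x_*<0$ solve $k\kappa(x_*)=1$. Then $h$ increases up to $x_*$ and decreases on $[x_*,-x_*]$. Near the maximum, $h(x)=H_c-b(x-x_*)^2+O(|x-x_*|^3)$, where

$$\tanh^2x_*=\frac{k\theta-1}{\theta(k-\theta)},\qquad H_c=h(x_*),\qquad b=\sqrt{\Big(1-\frac1{k\theta}\Big)\Big(1-\frac\theta k\Big)}. \tag{4}$$

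This $H_c$ is the equilibrium spinodal field. If $k\theta\le1$ we set $H_c=0$. We prove the following two statements for every $k\ge2$, $K>0$ and $\tau_B>0$.

**(A)** *If $H_0\le H_c$, there are at least two stationary states, and $M_\infty\ge kb/(k-1)>0$. If $H_0>H_c$, the stationary state is unique, it attracts every initial condition, and $M_n\to0$ exponentially. Thus for $k\theta>1$ the order parameter jumps at $H_c$, whatever the shape of $\rho$.*

**(B)** *Let $k\theta>1$, and let $\epsilon=H_0-H_c\downarrow0$ with the law of $H/H_0$ fixed. Suppose that the field is binary, so that $p(\epsilon)=1/2$, or that $p(u)\asymp u^\gamma$ for small $u$, with $\gamma>0$. Then*

$$1-o(1)\ \le\ \frac{\tau_B\sqrt{b\epsilon}}{\pi}\,\frac{\ln\tau}{\ln(1/p(\epsilon))}\ \le\ \frac1D+o(1). \tag{5}$$

*The constant $D=D(k,K)$ satisfies $0<D\le1$ and $D\ge1-2\theta$. The same bounds hold for $\tau_{\rm rev}$.*

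The ordered half of (A) is a direct consequence of monotonicity. The disordered half and (B) require control of the distribution far from equilibrium. Below, $c$ and $C$ denote positive constants that may change from line to line.

We begin by constructing the comparison distributions. Root the tree at $o$. Let $|v|$ be the level of $v$, $\bar v$ its parent, and $T_v$ the subtree formed by $v$ and its descendants. Given a bounded profile $\mathbf x=(x_0,x_1,\dots)$, draw $s_o$ with weight $e^{(x_0+g(x_1))s_o}$. Then, moving outwards, draw each $s_v$ with weight $e^{(x_{|v|}+Ks_{\bar v})s_v}$. Since $\cosh(x+Ks)\propto e^{g(x)s}$ for $s=\pm1$, the resulting Markov chain $\mu=\mu_{\mathbf x}$ is an Ising Gibbs distribution whose field at level $j$ is

$$h_j=x_j-kg(x_{j+1}). \tag{6}$$

For a constant profile $x$ we write $\mu_x$. Its field is $h(x)$.

Fix an increasing local $f$. Let $E_B$ and $\mathrm{Cov}_B$ be the mean and covariance under $\mu$, given the spins outside $B$. Put $\xi_v=s_v-E_{T_v}s_v$ and

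$$c_v=\mu(f\xi_v)=\mu\big(\mathrm{Cov}_{T_v}(f,s_v)\big),\qquad \Gamma=\sum_vc_v,$$

$$q_v=\mu\big(\mathrm{Cov}_{\{v\}}(f,s_v)\big)=\mu\Big(\frac{\nabla_vf}{\cosh^2(KS_v+h_{|v|})}\Big),\qquad Q=\sum_vq_v. \tag{7}$$

All these terms are nonnegative by the FKG inequality [11], which says that increasing functions of a ferromagnet in arbitrary fields are positively correlated. Only finitely many terms are nonzero.

The $c_v$ measure the effect of moving the profile. Differentiating the weights gives

$$\frac d{dt}\mu_{\mathbf x(t)}(f)=\sum_v\dot x_{|v|}c_v+\kappa(x_1)\dot x_1c_o. \tag{8}$$

In particular $\partial_x\mu_x(f)=\Gamma+\kappa(x)c_o$, so $\mu_x$ increases with $x$.

The $q_v$ measure the effect of the dynamics. In $\mu(L_Hf)$ we may replace $s_v$ by its conditional mean $\tanh(KS_v+h_{|v|})$. The addition formula for $\tanh$ shows that $\cosh^2y\,(\tanh(y+\Delta)-\tanh y)$ lies between

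$$\phi_-(\Delta)=\tfrac12(1-e^{-2\Delta})\quad\text{and}\quad\phi_+(\Delta)=\tfrac12(e^{2\Delta}-1).$$

Hence

$$\sum_v\phi_-(H-h_{|v|})\,q_v\ \le\ \mu(L_Hf)\ \le\ \sum_v\phi_+(H-h_{|v|})\,q_v. \tag{9}$$

The central step is to show that $\Gamma$ and $Q$ are comparable, uniformly in $f$. Suppose that for some integer $\ell\ge1$

$$\theta^\ell\,\sup_{j'\ge0}\ \sum_{i=0}^{\ell}\ \prod_{j=j'+1}^{j'+i}k\kappa(x_j)\le\frac13. \tag{10}$$

We claim that

$$Q\le\Gamma\le CQ, \tag{11}$$

where $C$ depends only on $k$, $K$, $\ell$ and a bound on $|x_j|$. The first inequality holds even without Eq. (10). Balancing an upward influence $\theta$ against a downward influence $k\kappa$ on blocks is an idea of [7], where it yields a spectral gap. Here we need an inequality that is linear in $f$.

Let $B_v$ consist of the top $\ell$ levels of $T_v$, and let $\partial_v$ be the next level of $T_v$. Put $G_v=E_{B_v}s_v$. Inside $T_v$ this function depends only on the spins $u\in\partial_v$. After the side branches are summed out, the path from $u$ to $v$ is a Markov chain of $\ell$ steps. In each step the conditional mean has the form $\tanh(Ks+y)$, with slope $\kappa(y)\le\theta$ in the preceding spin $s$. Therefore $0\le\nabla_uG_v\le\theta^\ell$.

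It follows that both $G_v$ and $\theta^\ell\sum_{u\in\partial_v}s_u-G_v$ are increasing on $T_v$. By FKG,

$$0\le\mathrm{Cov}_{T_v}(f,G_v)\le\theta^\ell\sum_{u\in\partial_v}\mathrm{Cov}_{T_v}(f,s_u).$$

The mean of the middle term is $c_v-\mu(\mathrm{Cov}_{B_v}(f,s_v))$. On the right, iterate the identity $s_u=\xi_u+\kappa(x_{|u|})s_{\bar u}+\text{const}$ along the path $[v,u]$, endpoints included. Averaging gives

$$0\le c_v-\mu\big(\mathrm{Cov}_{B_v}(f,s_v)\big)\le\theta^\ell\sum_{u\in\partial_v}\ \sum_{w\in[v,u]}c_w\prod_{j=|w|+1}^{|u|}\kappa(x_j). \tag{12}$$

Now sum over $v$. Given $w$ and $i=|u|-|w|$, there are at most $\frac32k^i$ choices of $u$, and $u$ determines $v$. By Eq. (10) the right side sums to at most $\Gamma/2$, so

$$\Gamma\le2\sum_v\mu\big(\mathrm{Cov}_{B_v}(f,s_v)\big).$$

Each of these covariances is at most the oscillation of $f$ over $B_v$. Every configuration of $B_v$ has conditional probability at least $c$, so this oscillation is at most $C\sum_{w\in B_v}E_{B_v}\nabla_wf$. Its mean is at most $C\sum_{w\in B_v}q_w$. Each $w$ belongs to at most $\ell$ blocks, and hence $\Gamma\le CQ$. The left side of Eq. (12) with $\ell=1$ reads $q_v\le c_v$. This proves Eq. (11).

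For a constant profile, Eq. (10) holds for large $\ell$ whenever $\theta k\kappa(x)<1$. This is so for all $x$ if $k\theta\le1$. If $k\theta>1$, it is so for all $x\le z$, where

$$z=x_*+\eta<0$$

and $\eta>0$ is small, because $\theta k\kappa(x_*)=\theta<1$. The estimate therefore reaches a little beyond the spinodal. On every compact interval of such $x$ we have $c\,\partial_x\mu_x(f)\le Q\le\partial_x\mu_x(f)$. On $I_\eta=[x_*-\eta,x_*+\eta]$ let $D_\eta$ be the best constant:

$$D_\eta\,\partial_x\mu_x(f)\le Q\le\partial_x\mu_x(f),\qquad x\in I_\eta. \tag{13}$$

It increases as $\eta\downarrow0$, and its limit is the constant $D\in(0,1]$ of Eq. (5).

For an explicit bound on $D$, sum Eq. (12) with $\ell=1$, remembering that the root has $k+1$ children:

$$Q\ge\big(1-\theta(1+k\kappa)\big)\Gamma+\theta(1-\kappa)c_o\ge\big(1-\theta(1+k\kappa)\big)\,\partial_x\mu_x(f).$$

The last step uses $\theta(1-\kappa)\ge(1-\theta)\kappa$. As $x\to x_*$ this gives $D\ge1-2\theta$.

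These static inequalities control the dynamics through a comparison principle. Let $\mathbf x(t)$ be Lipschitz in time, uniformly over the levels, and put $\lambda_t=\mu_{\mathbf x(t)}$. Call $\lambda_t$ a *subsolution* if $\frac d{dt}\lambda_t(f)\le\lambda_t(L_Hf)$ for every increasing local $f$ and almost every $t$. Then

$$\lambda_t\preceq\lambda_0P^H_t. \tag{14}$$

To see this, integrate the defining inequality over time. In that form it extends to increasing continuous $F$ with $\sum_v\|\nabla_vF\|_\infty<\infty$, since fixing the spins outside a growing ball approximates both $F$ and $L_HF$ uniformly. The function $F_{t'}=P^H_{t-t'}f$ belongs to this class, and its derivative in the supremum norm is $-L_HF_{t'}$ [9]. Thus the continuous function $t'\mapsto\lambda_{t'}(F_{t'})$ has a nonpositive upper right derivative, which proves Eq. (14). Reversing the inequalities gives the corresponding statement for *supersolutions*. Both statements apply to a switching field, one period at a time.

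We can now show that any constant field $H>H_c$ lifts every initial distribution above the symmetric distribution $\mu_0$ in a finite time $T(H)$:

$$\nu P^H_t\succeq\mu_0\quad\text{for all }\nu\text{ and all }t\ge T(H). \tag{15}$$

The lifting has three stages.

In the first stage we wait one unit of time. A spin is updated with probability $1-e^{-1}$, and its last update sets it up with probability at least $\frac12(1-\tanh((k+1)K))$, whatever its neighbors do. So $\nu P_1^H$ dominates independent spins with a fixed positive up-density. These in turn dominate $\mu_{x_-}$ for a sufficiently negative $x_-$, as one sees by drawing the spins outwards from the root.

In the second stage we use constant profiles. By Eqs. (9) and (13), a subsolution is given by

$$\dot x=D_\eta\,\phi_-\big(H-h(x)\big), \tag{16}$$

with $D_\eta$ replaced by another positive constant outside $I_\eta$. If $k\theta\le1$, an equation of this form carries $x$ from $x_-$ to $0$ in finite time, and Eq. (15) follows. If $k\theta>1$, it carries $x$ to $z$ in finite time. By the quadratic expansion of $h$, that time is $(1+o(1))\pi/\big(D_\eta\sqrt{b(H-H_c)}\big)$ as $H\downarrow H_c$.

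In the third stage we must cross from $z$ to $-z$. At low temperature, constant profiles in this range can violate Eq. (10). We therefore send fronts through the levels, so that only a few levels are in transit at once. Put $a=\frac12(H_c-h(z))>0$ and

$$x_j(\sigma)=\min\Big\{-z,\ z+a\big(\sigma-\operatorname{dist}(j,\ell\mathbb Z)\big)_+\Big\},\qquad 0\le\sigma\le\frac\ell2+\frac{2|z|}a. \tag{17}$$

This profile moves from the constant $z$ to the constant $-z$. Among any $\ell$ consecutive levels, at most $N=4|z|/a+2$ have $x_j\ne\pm z$. The left side of Eq. (10) is therefore at most

$$(\ell+1)(k\theta)^N\big(\theta k\kappa(z)\big)^\ell.$$

Since $N$ does not depend on $\ell$, this is less than $1/3$ for large $\ell$. Moreover,

$$h_j=x_j-x_{j+1}+h(x_{j+1})\le a+h(z)=H_c-a.$$

Equations (8), (9) and (11) now give $\frac d{dt}\mu(f)\le2aC\dot\sigma Q$ and $\mu(L_Hf)\ge\phi_-(a)Q$. So Eq. (17) with $\dot\sigma=\phi_-(a)/(2aC)$ is a subsolution. It reaches $\mu_{-z}\succeq\mu_0$ in a time independent of $H$.

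This proves Eq. (15). Take $T(H)$ to be the shortest admissible time. Since $\eta$ was arbitrarily small, for $k\theta>1$ we have

$$T(H)\le(1+o(1))\frac{\pi}{D\sqrt{b(H-H_c)}}\qquad(H\downarrow H_c). \tag{18}$$

We return to the random field and prove (A). If $H_0\le H_c$, then by Eq. (9) the fixed distribution $\mu_{x_*}$ is a supersolution for every field history. The compact set $\{\nu\preceq\mu_{x_*}\}$ is therefore invariant. Since the random map is continuous, time averaging produces a stationary state on this set, and spin reversal produces a second one. The magnetization of $\mu_{x_*}$ is $\tanh(x_*+g(x_*))=-kb/(k-1)$, which gives the bound on $M_\infty$.

If $H_0>H_c$, Eq. (15) lets us use the splitting argument of Dubins and Freedman for monotone random maps [12]. Choose $0<u<H_0-H_c$, and put $n=\lceil T(H_0-u)/\tau_B\rceil$ and $p=p(u)$. With probability $p^n$, the next $n$ fields are all at least $H_0-u$, and every distribution ends above $\mu_0$. On the mirror event, which is disjoint from this one, every distribution ends below $\mu_0$.

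Let $\delta_\pm$ be the two fully polarized distributions. For a continuous increasing functional $\Psi(\nu)$, put $\operatorname{osc}\Psi=\Psi(\delta_+)-\Psi(\delta_-)$. The averaged functional $\mathcal K\Psi(\nu)=[\Psi(\nu P^H_{\tau_B})]$ is again increasing, and

$$\begin{aligned}\operatorname{osc}\mathcal K^n\Psi&\le p^n\big(\Psi(\delta_+)-\Psi(\mu_0)\big)+p^n\big(\Psi(\mu_0)-\Psi(\delta_-)\big)+(1-2p^n)\operatorname{osc}\Psi\\&=(1-p^n)\operatorname{osc}\Psi.\end{aligned}$$

For $\Psi(\nu)=\nu(s_o)$ we have $\operatorname{osc}\mathcal K^j\Psi=2M_j$. The mirror event also forces a reversal. Hence

$$M_j\le(1-p^n)^{\lfloor j/n\rfloor},\qquad \tau,\ \tau_{\rm rev}\le n\tau_B\,p^{-n}. \tag{19}$$

Any two solutions driven by the same field lie between those started from $\delta_\pm$. By the monotone coupling, their expectations of a local $f$ after $j$ periods differ, in absolute value and on average, by at most $2M_j\sum_v\|\nabla_vf\|_\infty$. So the stationary state, which exists by compactness, is unique and attracts everything. This proves (A).

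The upper bound in (B) follows from Eqs. (18) and (19). Take $u=\alpha\epsilon$, note that $\ln p(\alpha\epsilon)/\ln p(\epsilon)\to1$, and let $\alpha\downarrow0$ after $\epsilon\downarrow0$.

For the lower bound we must exclude every cheaper way of reversing the magnet, such as an accumulation of many short favorable runs. By symmetry we may start with all spins down. Equations (9) and (13) give a supersolution $\mu_{x(t)}$ on $I_\eta$:

$$\dot x=F\big(H(t)-h(x)\big),\qquad F(\Delta)=\begin{cases}\phi_+(\Delta),&\Delta\ge0,\\ D_\eta\,\phi_+(\Delta),&\Delta<0.\end{cases} \tag{20}$$

We start $x$ at the left end of $I_\eta$ and hold it there whenever it would move further left. Holding only increases $\dot x$, so we still have a supersolution. Until $x$ reaches the right end $z$, the true magnetization is at most $-m'$, where $m'=|\mu_z(s_o)|>0$.

Suppose first that the field is binary. Fix $\eta$ so small that $h>0$ on $I_\eta$ and $2\eta\le\tau_BD_\eta|\phi_+(-H_c)|$. A single negative period then returns $x$ to the left end from anywhere in $I_\eta$. This is the reset of the mean-field picture [2], now valid for the entire spin distribution. Reaching $z$ requires an uninterrupted positive field for a time

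$$T_-=\int_{I_\eta}\frac{dx}{\phi_+(H_0-h(x))}=(1+o(1))\frac\pi{\sqrt{b\epsilon}}. \tag{21}$$

The probability of this within $j$ periods is at most $j\omega$, where $\omega=2^{-\lfloor T_-/\tau_B\rfloor}$.

Suppose next that $p(u)\asymp u^\gamma$, and fix $A>0$. Before reaching $z$, the path $x$ must traverse the window $|x-x_*|\le A\sqrt\epsilon$ without leaving it. Since $\dot x\le\phi_+(H_0-h(x))$, the traversal contains at least

$$n=\frac{2\arctan(A\sqrt b)+o(1)}{\tau_B\sqrt{b\epsilon}}$$

consecutive full periods. Let $u_i\ge0$ be the amount by which the field falls short of $H_0$ in the $i$th of them. Inside the window, $\dot x\le C\epsilon-cu_i$. The net displacement during these $n$ periods is at least $-2A\sqrt\epsilon$, so $\sum_iu_i\le Cn\epsilon$. For a given starting period, the exponential Markov inequality bounds the probability of this event by

$$\big(e^C[e^{-u_1/\epsilon}]\big)^n\le(C'\epsilon^\gamma)^n.$$

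Call the right side $\omega$. Again $z$ is reached within $j$ periods with probability at most $j\omega$.

In both cases $M_j\ge m'-2j\omega$, and a reversal within $j$ periods has probability at most $j\omega$. Hence $\tau,\tau_{\rm rev}\ge c/\omega$. In the second case we let $A\to\infty$ after $\epsilon\downarrow0$. This completes the proof of (B).

When $k\to\infty$ with $k\theta=K_{\rm mf}>1$ fixed, $b$ tends to $\sqrt{1-1/K_{\rm mf}}$ and $H_c$ tends to the critical field of [1]. Also $D\to1$, so the two sides of Eq. (5) meet. For the continuous-time dynamics the constant in $2^{c/\sqrt\epsilon}$ therefore tends to $\pi\tau_B^{-1}(1-1/K_{\rm mf})^{-1/4}$. The extra logarithm for continuous distributions has a counterpart in one-dimensional random maps with bounded noise [13].

We turn to the hypercubic lattice, where droplets can nucleate in an arbitrarily weak field. Freezing there takes the following form.

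**(C)** *On $\mathbb Z^d$, $d\ge2$, let the field be binary with $H_0=rK$, where $0<r<2$. Fix $r$ and $\tau_B$. Then*

$$\frac{2-r}{d+2}\le\liminf_{K\to\infty}\frac{\ln\ln\tau_{\rm rev}}K\le\limsup_{K\to\infty}\frac{\ln\ln\tau_{\rm rev}}K<\infty. \tag{22}$$

*The lower bound also holds for $\tau$.*

We again start with all spins down. For the upper bound, freeze the spins outside a cube of fixed side $\ell>2d/r$ containing the origin, and apply the field $+H_0$. A set $X$ of up spins with $|\partial X|$ broken bonds has reduced energy $2K(|\partial X|-r|X|)$. The isoperimetric inequality $|\partial X|\ge2d|X|^{1-1/d}$ is an equality for the full cube. The resulting lower bound on the energy is concave in $|X|$, zero at $0$ and negative at $\ell^d$. So the full cube is the unique ground state, and its Gibbs weight tends to one.

From any configuration, the cube is all up after unit time with probability at least $e^{-CK}$. It is therefore within total variation distance $1/4$ of equilibrium after a time $e^{C'K}$. By monotonicity, a run of $n=\lceil e^{C'K}/\tau_B\rceil$ positive fields reverses the infinite system. Hence $\tau_{\rm rev}\le n\tau_B2^n$.

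This argument also shows that a constant field reverses the magnet in a singly exponential time. The lower bound must therefore use the fact that the fluctuations of the field destroy droplets.

Realize the dynamics by rate-one Poisson clocks. At each ring draw a uniform number $U\in[0,1]$, and set the spin up if $U<\frac12(1+\tanh(KS_v+H))$ and down otherwise. Call the ring a *fault* if

$$U<\delta=e^{-2(2-r)K}.$$

A spin with a strict majority of down neighbors can be set up only at a fault. Define the *majority dynamics* by following a strict majority when there is one, and using the above rule at ties. It is monotone. The true process lies below the majority dynamics modified so that every fault sets its spin up.

Under the majority dynamics, up spins confined to a box never leave it. We claim that, for large $L$ and $K$, a cube of $(2L)^d$ up spins started at a switching time disappears within a time $CL^{d+3}$, except with probability $e^{-L}$. The probability is taken over both the clocks and the field.

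Take $d=2$ first. Through the upper right corner of the square, draw an infinite staircase whose steps go right or down independently with probability $1/2$. Make all spins below it up and all others down. This configuration dominates the square. It remains a staircase, because only spins at its corners can flip.

Viewed along the diagonal, a valley rises by $2$ at rate $\frac12(1+\tanh H)$, and a peak falls by $2$ at rate $\frac12(1-\tanh H)$. The steps thus form an exclusion process [14], for which independent fair steps are stationary at either sign of $H$ [9]. Peaks and valleys each have probability $1/4$. Given the field, the net fall $Z$ of the height on the diagonal of the square therefore satisfies

$$E(Z\mid H)=-\frac12\int_0^t\tanh H(t')\,dt',\qquad E(Z^2\mid H)\le4(t+t^2). \tag{23}$$

The second bound holds because this height jumps at rate at most one.

Choose $t=CL^2$, a multiple of $\tau_B$. By the central limit theorem, the conditional mean exceeds $8L$ with probability at least $1/4$. For such fields the Cauchy–Schwarz inequality gives

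$$\mathrm{Prob}(Z\ge4L\mid H)\ge\frac{(4L)^2}{4(t+t^2)}\ge cL^{-2}.$$

A fall by $4L$ empties the square. Successive time windows give independent attempts, so $CL^3$ attempts all fail with probability at most $e^{-2L}$. They take a total time $CL^5$.

For $d>2$, slice the cube into $(2L)^{d-2}$ planar layers. Treat them in decreasing lexicographic order of the transverse coordinates. Once all earlier layers are empty they stay empty, since each of their sites has at least $d+2$ down neighbors. In the current layer at least half of the transverse neighbors of each site are down, so the planar dynamics dominates it. Adding the times and the failure probabilities proves the claim.

Let $t_e=CL^{d+3}$ be this erasure time plus $\tau_B$, and choose

$$L=\lfloor\delta^{-1/(2d+4)}\rfloor,\qquad t_0=e^{L/(2d+2)},\qquad V=2t_e(8L+1)^d. \tag{24}$$

Then $\delta V=O(1/L)$. Let $W$ be a cube of radius $Ct_0$ about the origin, so that $|W|t_0=O(e^{L/2})$. Call two faults *linked* if they are within distance $4L$ and time $t_e$ of each other. Each of the following events has probability tending to zero.

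(i) A chain of successive rings at neighboring sites leads from outside $W$ to the origin before $t_0$. For large $C$ this is the usual bound on the speed of propagation. Off this event, faults outside $W$ may be treated as ordinary rings.

(ii) The erasure claim fails for some cube of side $2L$ meeting $W$ and some switching time up to $t_0$. The probability is $O(e^{-L/2})$.

(iii) Some $L$ faults in $W\times[0,t_0]$ form a connected set under linking. The faults are a Poisson process of intensity $\delta$, so counting spanning trees bounds the probability by

$$|W|t_0\,\delta\,(\delta V)^{L-1}\frac{L^{L-2}}{L!}\le e|W|t_0\,(e\delta V)^{L-1}.$$

Assume that none of these events occurs. We follow the up spins with a time-dependent version of the rectangle process of Aizenman and Lebowitz [15]. It maintains boxes at mutual lattice distance at least $3$ that cover all up spins. At each fault, create a one-site box. Let it absorb, one at a time, any box within distance $2$, replacing the pair by the smallest box containing both. Discard a box when the latest fault belonging to it is $t_e$ old.

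By induction over the mergers, a box made from $j$ faults has diameter at most $2j-2$. As long as all boxes have fewer than $L$ faults, a merger produces a diameter below $4L$. The new fault is then linked to the latest fault of the absorbed box. So the faults of each box are connected, and since (iii) is excluded, their number never reaches $L$.

The boxes do keep covering the up spins. An uncovered site has at most one covered neighbor, so it cannot turn up without a fault. A discarded box fits in a cube of side $2L$, and has evolved for a time $t_e$ without faults and with down surroundings. Since (ii) is excluded, it is empty.

Consequently the origin can be up at a time $t\le t_0$ only if a fault occurred within distance $2L$ during the preceding time $t_e$. This has probability at most $\delta V$ for every field history. Let $R$ be the conditional probability, given the field, that one of (i)–(iii) occurs. Reversing spins and fields, we obtain

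$$\min_{n\tau_B\le t_0}m_n\ge1-2\delta V-2R,\qquad [R]\to0. \tag{25}$$

Thus $\tau,\tau_{\rm rev}\ge t_0/2$ for large $K$. Since $\ln L\sim(2-r)K/(d+2)$, this proves (C).

We have not determined the exact prefactor in Eq. (5) at finite $k$, nor the exact constant in Eq. (22). We have also not addressed the multifractal structure of the stationary magnetization distribution.

These results bear on the interpretation of simulations and on magnetic storage. The square-lattice runs of [1,3] that display a ferromagnetic phase include the ratio $H_0/K=1$. By Eq. (22), at this ratio and at low enough temperature the infinite system does reverse, but only after a time that grows faster than any Arrhenius law. Such a state would look permanently ordered in any feasible run. On the Bethe lattice the order is permanent up to $H_c$, and the threshold depends only on the largest field that the source can produce. How often that field occurs affects only the lifetime above the threshold.

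&nbsp;

[1] J. Hausmann and P. Ruján, Phys. Rev. Lett. **79**, 3339 (1997); arXiv:cond-mat/9708073.

[2] J. Hausmann and P. Ruján, *The randomly driven Ising ferromagnet, Part I*, arXiv:cond-mat/9804230.

[3] J. Hausmann and P. Ruján, *The randomly driven Ising ferromagnet, Part II*, arXiv:cond-mat/9804233.

[4] M. Acharyya, Phys. Rev. E **58**, 174 (1998); arXiv:cond-mat/9711191.

[5] J. J. Alonso and M. A. Muñoz, Europhys. Lett. **56**, 485 (2001).

[6] S. Oliver-Bonafoux, R. Toral, and A. Chakrabarti, arXiv:2412.15662.

[7] F. Martinelli, A. Sinclair, and D. Weitz, Commun. Math. Phys. **250**, 301 (2004); arXiv:math/0307336.

[8] P. Caputo and F. Martinelli, Probab. Theory Relat. Fields **136**, 37 (2006); arXiv:math/0412450.

[9] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Secs. I.3, III.2 and VIII.2.

[10] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chap. 12.

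[11] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[12] L. E. Dubins and D. A. Freedman, Ann. Math. Statist. **37**, 837 (1966); R. N. Bhattacharya and O. Lee, Ann. Probab. **16**, 1333 (1988).

[13] G. Olicón-Méndez, *Critical behaviour of random diffeomorphisms: quasi-stationary measures and escape times*, Ph.D. thesis, Imperial College London (2021).

[14] H. Rost, Z. Wahrsch. Verw. Gebiete **58**, 41 (1981).

[15] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).
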